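\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\Bb{\mathsf{B}}
\newcommand\Cc{\mathcal{C}_c}
\newcommand\Ex{\mathsf{E}}
\newcommand\Hc{\mathcal{H}}
\newcommand\Ll{\mathsf{L}}
\newcommand\lp{\mathfrak{l}}
\newcommand\N{\mathbb N}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\R{\mathbb R}
\newcommand\supp{\operatorname{\sf supp}}
\newcommand\uno{\mathbf{1}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\Xx{\mathsf{X}}
\numberwithin{equation}{section}
\newtheoremstyle{stmt}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{.}{ }
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ [#3]}}
\newtheoremstyle{rem}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{.}{ }
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ [#3]}}
\theoremstyle{stmt}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{rem}
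\newtheorem{rmk}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\begin{document}
\title[Log-centered stochastic dynamical systems]
{Uniqueness of the invariant measure for log-centered stochastic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_1,F_2,\dots$ be i.i.d.\ Lipschitz mappings of a proper metric space, let
$A_n$ be their Lipschitz constants, and let $B_n$ be the distance by which $F_n$
moves a reference point. We study the iterates $F_n\circ\dots\circ F_1(x)$ when
$\log A_n$ is centered and not identically zero.

In the first part we prove that the system is recurrent, ergodic, and has a unique
invariant Radon measure, provided only that $\log^-A_n$ and $\log^+B_n$ are square
integrable. This removes the additional contraction hypothesis from the theorem of
Peign\'e and Woess and weakens its moment conditions.

In the second part we show that neither of the two exponents $2$ can be lowered,
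even if recurrence is assumed. The counterexamples have uncountably many mutually
singular invariant Radon measures with a common support.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Two examples will serve to introduce the problem.

The first is the \emph{affine stochastic recursion} $Y_n=A_nY_{n-1}+B_n$ on $\R$,
driven by i.i.d.\ pairs $(A_n,B_n)$ with $A_n>0$. Suppose that $\Ex(\log A_n)=0$.
Under non-degeneracy conditions and logarithmic moments of order $2+\varepsilon$,
{\sc Babillot, Bougerol and \'Elie}~\cite{BBE} showed that the process is recurrent
and has, up to a factor, only one invariant Radon measure. The reason for uniqueness
is \emph{local contractivity}: two trajectories approach each other along the times
that they spend in a compact set. {\sc Benda}~\cite{Be} developed this into a
general theory.

The second is the \emph{reflected affine recursion} $X_n=|A_nX_{n-1}-B_n|$ on
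$[0,\infty)$. {\sc Peign\'e and Woess}~\cite{PW} observed that local contractivity
may fail for it, and nevertheless proved uniqueness when $B_n>0$.

Both examples belong to the following setting. Let $(\Xx,d)$ be a proper metric
space with a reference point $o$. We write $|x|=d(x,o)$ and
$\Bb(r)=\{x:|x|\le r\}$. Let $(F_n)_{n\ge1}$ be i.i.d.\ Lipschitz mappings of $\Xx$.
Their law $\wt\mu$ is a Borel measure on the space of continuous mappings with the
topology of locally uniform convergence. With $\lp(f)$ denoting the Lipschitz
constant of $f$, put
$$
A_n=\lp(F_n),\qquad B_n=|F_n(o)|,
$$
and assume $A_n>0$. The \emph{stochastic dynamical system} (SDS) and the
\emph{right process} are
$$
X_n^x=F_n\circ\dots\circ F_1(x)\qquad\text{and}\qquad R_n=F_1\circ\dots\circ F_n\,.
$$
The transition operator is $P\varphi(x)=\Ex\bigl(\varphi(X_1^x)\bigr)$. The SDS is
\emph{transient} if $|X_n^x|\to\infty$ a.s.\ for all $x$, and \emph{conservative} if
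$\liminf|X_n^x|<\infty$ a.s.\ for all $x$. A non-zero Radon measure $\nu$ is
\emph{excessive} if $\nu P\le\nu$, and \emph{invariant} if $\nu P=\nu$. These two
words always include the Radon property. An invariant measure, used as initial
distribution, gives a $\sigma$-finite measure $\Prob_\nu$ on $\Xx^{\N_0}$ which is
preserved by the shift $T$.

The general log-centered case was taken up in \cite{PW}; we use the numbering of
the arXiv version. Assume non-degeneracy, $\Ex(\log A_1)=0$,
$\Ex\bigl((\log A_1)^2\bigr)<\infty$ and
$\Ex\bigl((\log^+B_1)^{2+\varepsilon}\bigr)<\infty$. The SDS is then recurrent
\cite[Thm.~6.7]{PW}. Uniqueness and ergodicity are obtained there through the
\emph{hyperbolic extension} $(X_n^x,A_1\cdots A_n)$. They hold if the extension is
transient \cite[Thm.~8.4]{PW}. If it is conservative, they are proved
\cite[Thm.~9.14]{PW} under the further hypothesis
\begin{equation}\label{eq:extra}
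\frac{d(X_n^x,X_n^y)}{A_1\cdots A_n}\to0\quad\text{a.s., for all }x,y\in\Xx .
\end{equation}

The later uniqueness theorems known to us concern particular classes of mappings.
{\sc Brofferio and Buraczewski}~\cite[Thm.~1.2]{BB} treat Lipschitz mappings of the
half-line that lie between $A_nx$ and $A_nx+B_n$.
{\sc Alsmeyer and Iksanov}~\cite{AI} weaken the moment conditions for the affine
recursion with non-negative coefficients. For homeomorphisms of the line, see
{\sc Deroin, Kleptsyn, Navas and Parwani}~\cite{DKNP} and
{\sc Brofferio, Buraczewski and Szarek}~\cite{BBS}. Recently,
{\sc Aoun, Brofferio and Peign\'e}~\cite{ABP} proved local contractivity for affine
recursions on $\R^d$ with vanishing top Lyapunov exponent, which is a different
centering condition from the one considered here.

In Part I we assume only that
\begin{equation}\label{eq:M}
\begin{gathered}
\Ex(\log A_1)=0,\qquad \Prob[A_1=1]<1,\\
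\Ex\bigl((\log^-A_1)^2\bigr)<\infty,\qquad \Ex\bigl((\log^+B_1)^2\bigr)<\infty .
\end{gathered}
\end{equation}
Our main result, Theorem \ref{thm:main}, says that the SDS is then recurrent, that
its invariant measure is unique up to a factor, that the shift is ergodic, and that
the ratio ergodic theorem holds for every starting point. Neither \eqref{eq:extra}
nor the hyperbolic extension plays a role.

The method is to stop the \emph{right} process at the descending ladder epochs of
$A_1\cdots A_n$. This produces a new SDS of strict contractions, for which every
invariant measure of the original system is excessive (\S\ref{sec:stop}). In
\S\ref{sec:ladder} we prove an estimate which makes the new system conservative, so
that Benda's theorem applies to it (\S\ref{sec:unique}). In \S\ref{sec:hyp} we show
that the remaining conclusion of \cite[Thm.~9.14]{PW}, ergodicity of a conservative
hyperbolic extension, also holds without \eqref{eq:extra}.

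One might hope that moment conditions are needed only to ensure recurrence, and that
every recurrent log-centered SDS has a unique invariant measure. Part II disproves
this. In \S\ref{sec:ultra} we construct a family of systems on an ultrametric space,
and in \S\ref{sec:sharp} we choose its parameters. The outcome, Theorem
\ref{thm:sharp}, is that uniqueness can fail for a recurrent system as soon as
either exponent $2$ in \eqref{eq:M} is replaced by a smaller number.

\bigskip
\begin{center}
{\large\bf PART I. Uniqueness under second moment conditions}
\end{center}

\section{The limit set and the stopped right process}\label{sec:stop}

No moment conditions are needed in this section. The set $\Ll$ of the first lemma is
the \emph{limit set} of \cite{PW}.

\begin{lem}\label{lem:L}
Suppose that $\Prob[A_1<1]>0$. There is a smallest non-empty closed set $\Ll$ with
$f(\Ll)\subset\Ll$ for all $f\in\supp(\wt\mu)$. It has the following properties.

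\emph{(a)} If $K$ is compact and $U$ is an open set meeting $\Ll$, then
$\Prob[F_n\circ\dots\circ F_1(K)\subset U]>0$ for some $n\ge1$.

\emph{(b)} The support of every excessive measure contains $\Ll$.

\emph{(c)} If the SDS is conservative, then for every $x\in\Xx$, almost surely
$(X_n^x)$ visits each open set meeting $\Ll$ infinitely often.
\end{lem}

\begin{proof}
Take $f_0\in\supp(\wt\mu)$ with $\lp(f_0)<1$, and let $x_0$ be its fixed point.
Every non-empty closed set that is mapped into itself by $\supp(\wt\mu)$ contains
$x_0$. So $\Ll$ is the closure of the orbit of $x_0$ under the semigroup generated
by $\supp(\wt\mu)$.

Choose $g$ in this semigroup with $g(x_0)\in U$. Then $g\circ f_0^k(K)\subset U$ for
large $k$. This is an open condition on the factors of the composition, and (a)
follows. For (b), take $K$ with $\nu(K)>0$ and use $\nu(U)\ge\nu P^n(U)>0$. For (c),
suppose that $X_k^x\in K$ infinitely often. The conditional Borel--Cantelli lemma,
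applied along the residue classes modulo $n$, shows that a.s.\ on this event
$X^x_{k+n}\in U$ infinitely often. Countably many $K$ and $U$ suffice.
\end{proof}

We shall use the following case of Benda's theorem, as published in
\cite[Lemma 2.2, Lemma 2.6, Thm.~2.13]{PW}.

\begin{pro}[Benda]\label{pro:benda}
Let $(Z_k^x)$ be an SDS of i.i.d.\ continuous mappings of $\Xx$ such that, almost
surely, $d(Z_k^x,Z_k^y)\to0$ for all $x,y$. Then it is either transient or
conservative. In the second case, each of its excessive measures is invariant, and
any two of its invariant measures are proportional.
\end{pro}

Let $\sigma\ge1$ be an a.s.\ finite stopping time of $(F_n)$. Let $\sigma(0)=0$ and
$\sigma(1)=\sigma$, and let $\sigma(k)$ be the successive iterates of $\sigma$. The
mappings
$$
G_k=F_{\sigma(k-1)+1}\circ\dots\circ F_{\sigma(k)}
$$
are i.i.d., and $G_1\circ\dots\circ G_k=R_{\sigma(k)}$. They generate the SDS
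$Z_k^x=G_k\circ\dots\circ G_1(x)$, with transition operator
$Q\varphi(x)=\Ex\bigl(\varphi(R_\sigma(x))\bigr)$. Inside each block the order of
composition is reversed, so $(Z_k^x)$ is not a subsequence of $(X_n^x)$.

The supermartingale in the next lemma goes back to Furstenberg. It is used with
optional stopping in \cite[Lemma 3.2]{BB} to estimate tails of invariant measures;
see also {\sc B\'enard}~\cite[\S A.2]{Bn}.

\begin{lem}\label{lem:stop}
If $\nu$ is excessive for $P$, then it is excessive for $Q$.
\end{lem}

\begin{proof}
For $\varphi\in\Cc^+(\Xx)$ let $M_n=\int\varphi\circ R_n\,d\nu$. Since
$R_{n+1}=R_n\circ F_{n+1}$,
$$
\Ex(M_{n+1}\mid F_1,\dots,F_n)=\int P(\varphi\circ R_n)\,d\nu\le M_n\,.
$$
Thus $(M_n)$ is a non-negative supermartingale, and
$\nu Q(\varphi)=\Ex(M_\sigma)\le M_0=\nu(\varphi)$.
\end{proof}

\begin{thm}\label{thm:criterion}
Suppose that $\lp(R_\sigma)<1$ almost surely, and that for some $r>0$
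\begin{equation}\label{eq:crit}
\sum_{k\ge0}\Prob\bigl[\,|R_{\sigma(k)}(o)|\le r\,\bigr]=\infty .
\end{equation}
Then any two excessive measures of $P$ are proportional.
\end{thm}

\begin{proof}
The $\lp(G_k)$ are i.i.d.\ and less than $1$, so their products tend to $0$ a.s.
Hence Proposition \ref{pro:benda} applies to $(Z_k^x)$.

Suppose that this system is transient. Choose $N$ such that, with probability at
least $1/2$, we have $|Z_k^o|>2r$ for all $k\ge N$. On this event $|Z_k^x|>r$ for all
$x\in\Bb(r)$ and $k\ge N$. By the strong Markov property, the probability that
$(Z_k^o)$ visits $\Bb(r)$ more than $iN$ times is at most $2^{-i}$. The expected
number of visits is therefore finite. This contradicts \eqref{eq:crit}, because
$Z_k^o$ and $R_{\sigma(k)}(o)$ have the same law.

So $(Z_k^x)$ is conservative, and its excessive measures are proportional. By Lemma
\ref{lem:stop}, they include those of $P$.
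\end{proof}

\section{Estimates at the ladder epochs}\label{sec:ladder}

For the rest of Part I we assume \eqref{eq:M}. Put
$$
S_n=\log(A_1\cdots A_n),\qquad \sigma=\inf\{n\ge1:S_n<0\},\qquad
\zeta_n=\log^-A_n+\log^+B_n\,.
$$
The random walk $(S_n)$ oscillates, so $\sigma$ is a.s.\ finite. Also
$\lp(R_\sigma)\le e^{S_\sigma}<1$ and $\Ex(\zeta_1^2)<\infty$. Consider the measures
$$
U_\pm(I)=\sum_{n\ge0}\Prob[\,S_n\in I,\ \pm S_1\ge0,\dots,\pm S_n\ge0\,].
$$
By the duality lemma \cite[\S XII.2]{Fe}, these are the renewal measures of the weak
ascending and descending ladder heights. Hence there is $C$ with
\begin{equation}\label{eq:renewal}
U_\pm(I)\le C\quad\text{for every interval $I$ of length at most }1 .
\end{equation}

We first consider the original SDS at the times $\sigma(k)$. This is the classical
route to recurrence, see {\sc \'Elie}~\cite{El}. The bound \eqref{eq:renewal} allows
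us to work with second moments.

\begin{lem}\label{lem:forward}
Both $S_\sigma$ and $\log(1+|X_\sigma^o|)$ are integrable, and the SDS is
conservative.
\end{lem}

\begin{proof}
By \eqref{eq:renewal} and $\Ex(\zeta_1^2)<\infty$,
$$
J=\int_{[0,\infty)}\Ex\bigl(\log(1+e^{\zeta_1-s})\bigr)\,U_+(ds)<\infty .
$$
Decomposing according to the value of $S_{\sigma-1}$, we get
$\Ex|S_\sigma|=\int\Ex\bigl((\log^-A_1-s)^+\bigr)\,U_+(ds)\le J$. Next, as
$S_\sigma<0$,
$$
|X_\sigma^o|\le\sum_{j=1}^\sigma B_je^{S_\sigma-S_j}
\le\sum_{j=1}^\sigma e^{\zeta_j-S_{j-1}} .
$$
The function $\log(1+t)$ is subadditive, so
$\Ex\bigl(\log(1+|X_\sigma^o|)\bigr)\le J$.

We have $|X^x_{\sigma(k)}|\le\bar Y_k$, where $\bar Y_0=|x|$ and
$\bar Y_k=\bar A_k\bar Y_{k-1}+\bar B_k$, and the pairs $(\bar A_k,\bar B_k)$ are
i.i.d.\ copies of $(e^{S_\sigma},|X_\sigma^o|)$. By the integrability just proved,
the series $\sum_k\bar A_1\cdots\bar A_{k-1}\bar B_k$ converges a.s., and $\bar Y_k$
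converges in law to its sum. A tight sequence has an a.s.\ finite lower limit.
\end{proof}

We turn to the right process. Since
$d\bigl(R_j(o),R_{j-1}(o)\bigr)\le e^{S_{j-1}}B_j$,
\begin{equation}\label{eq:W}
|R_n(o)|\le W_n:=\sum_{j=1}^ne^{S_{j-1}}B_j\,.
\end{equation}
Now $W_\sigma$ need not have a logarithmic moment, because it feels the whole height
of the excursion before time $\sigma$. The following weaker property is what we need.

\begin{pro}\label{pro:key}
For all sufficiently large $r$, one has
$\ \sum_{k\ge0}\Prob[W_{\sigma(k)}\le r]=\infty$.
\end{pro}

\begin{proof}
Let $r=e^a$ with $a>0$, and let $\tau=\inf\{n:S_n\ge a\}$, which is a.s.\ finite. Put
$$
D_n=(a-S_n)\uno_{[n<\tau]}\,,\qquad \Pi_n=(1-W_n/r)^+,\qquad
\beta_n=\min\{1,e^{S_{n-1}-a}B_n\}.
$$
On $[n-1<\tau]$ we have $D_n=(a-S_n)^+\ge a-S_n$, so $(D_n)$ is a submartingale.
Moreover $\Pi_n\ge\Pi_{n-1}-\beta_n$. Therefore
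$\Ex(D_n\Pi_n)\ge\Ex(D_{n-1}\Pi_{n-1})-\Ex(D_n\beta_n)$, and
\begin{equation}\label{eq:loss}
\Ex(D_n\Pi_n)\ge a-\sum_{j\ge1}\Ex(D_j\beta_j)\quad\text{for all }n .
\end{equation}

\emph{Step 1. The sum in \eqref{eq:loss} is $o(a)$ as $a\to\infty$.}
For $k\in\N_0$ let
$$
g_a(k)=\sum_{n\ge0}\Prob[\,k<D_n\le k+1\,],\qquad
\gamma_k=\Ex\bigl((k+1+\zeta_1)\min\{1,e^{\zeta_1-k}\}\bigr).
$$
Then $\sum_k\gamma_k<\infty$, because $\Ex(\zeta_1^2)<\infty$. The variable
$D_j\beta_j$ vanishes if $D_{j-1}=0$. Otherwise it is at most
$(D_{j-1}+\zeta_j)\min\{1,e^{\zeta_j-D_{j-1}}\}$. Hence
$$
\sum_{j\ge1}\Ex(D_j\beta_j)\le\sum_{k\ge0}g_a(k)\,\gamma_k\,.
$$
To bound $g_a(k)$, split the path $S_0,\dots,S_n$ at the first time when it attains
its maximum $u\in[0,a)$. That time is $0$ or an ascending ladder epoch, and the
remaining path stays at or below $u$. So
$$
g_a(k)\le\int_{[0,a)}U_-\bigl([a-u-k-1,\,a-u-k)\bigr)\,U_+(du).
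$$
The integrand is at most $C$, and it vanishes unless $u\ge a-k-1$. Thus
$g_a(k)\le C^2(1+\min\{a,k+1\})$. By dominated convergence,
$a^{-1}\sum_kg_a(k)\gamma_k\to0$.

\emph{Step 2. Conclusion.} Take $a$ so large that $\Ex(D_n\Pi_n)\ge a/2$ for all
$n$. Since $D_n\Pi_n\to0$ a.s., the variable $\sup_nD_n\Pi_n$ cannot be integrable.

Let $N=\inf\{k:W_{\sigma(k)}>r\}$. As $W_n$ increases, $\Ex(N)$ is the sum in the
statement. Suppose that it is finite. The time $N$ is a stopping time for the
i.i.d.\ blocks between ladder epochs, so Wald's identity and Lemma
\ref{lem:forward} give $\Ex|S_{\sigma(N)}|=\Ex(N)\,\Ex|S_\sigma|<\infty$. If
$\Pi_n>0$, then $n<\sigma(N)$ and hence $S_n>S_{\sigma(N)}$. Therefore
$\sup_nD_n\Pi_n\le a+|S_{\sigma(N)}|$ is integrable, a contradiction.
\end{proof}

\section{Uniqueness and ergodicity}\label{sec:unique}

We recall a standard fact, which holds for any SDS with an invariant measure.

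\begin{lem}\label{lem:invfun}
Let $\nu$ be invariant. Suppose that some non-negative $\psi\in L^1(\nu)$ satisfies
$\sum_n\psi(X_n^x)=\infty$ a.s., for every $x$. Then $T$ is conservative, and every
bounded $T$-invariant function $H$ equals $h(x_0)$ for $\Prob_\nu$-almost every
$(x_n)_{n\ge0}$, where $h$ is a function on $\Xx$.
\end{lem}

\begin{proof}
Conservativity follows from the Hopf decomposition \cite[\S1.1]{Aa}. Let $h(x)$ be
the expectation of $H$ for the SDS starting at $x$. By the Markov property and
martingale convergence, $h(x_n)\to H$ almost everywhere. By Poincar\'e recurrence,
$h(x_0)$ is almost everywhere an accumulation point of $\bigl(h(x_n)\bigr)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(F_n)$ be i.i.d.\ Lipschitz mappings of a proper metric space which satisfy
\eqref{eq:M}.

\emph{(a)} For every $x\in\Xx$, almost surely $(X_n^x)$ visits each open set meeting
$\Ll$ infinitely often.

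\emph{(b)} There is an invariant Radon measure $\nu$, and $\supp(\nu)=\Ll$. Every
invariant, and even every excessive, Radon measure is a constant multiple of $\nu$.

\emph{(c)} For every $x\in\Xx$, almost surely,
$$
\lim_{n\to\infty}\frac{\sum_{k<n}\varphi(X_k^x)}{\sum_{k<n}\psi(X_k^x)}
=\frac{\nu(\varphi)}{\nu(\psi)}
\quad\text{for all }\varphi\in\Cc(\Xx),\ \psi\in\Cc^+(\Xx)\text{ with }\nu(\psi)>0 .
$$

\emph{(d)} The shift $T$ is conservative and ergodic with respect to $\Prob_\nu$.
\end{thm}

\begin{proof}
Statement (a) follows from Lemmas \ref{lem:forward} and \ref{lem:L}(c). By
\eqref{eq:W} and Proposition \ref{pro:key}, Theorem \ref{thm:criterion} applies. So
any two excessive measures are proportional.

We obtain existence together with (c), by adapting the martingale argument of
{\sc Breiman}~\cite{Br}. Fix $x$, and fix $\psi\in\Cc^+(\Xx)$ which does not vanish
identically on $\Ll$. By (a), $N_n=\sum_{k<n}\psi(X_k^x)\to\infty$ a.s. For large $n$
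put
$$
\nu_n=\frac1{N_n}\sum_{k<n}\delta_{X_k^x}\,.
$$
For bounded measurable $\varphi\ge0$, the martingale
$M_n=\sum_{k<n}\bigl(\varphi(X^x_{k+1})-P\varphi(X_k^x)\bigr)$ has increasing process
$\langle M\rangle_n\le\|\varphi\|_\infty\sum_{k<n}P\varphi(X_k^x)$. The strong law for
square integrable martingales \cite[\S VII-2]{Ne} states that
$M_n=O(1)+o(\langle M\rangle_n)$ a.s. Consequently
\begin{equation}\label{eq:asy}
\nu_n(P\varphi)=(1+o(1))\,\nu_n(\varphi)+o(1)\quad\text{a.s.}
\end{equation}
In particular, $\nu_n(P^m\psi)\to1$ for each $m$. By Lemma \ref{lem:L}(a), on any
ball some $P^m\psi$ is bounded away from zero. So $(\nu_n)$ is a.s.\ relatively
compact in the vague topology.

Almost surely, \eqref{eq:asy} holds for all $\varphi$ in a countable subset of
$\Cc^+(\Xx)$ which approximates each element of $\Cc^+(\Xx)$ uniformly, with supports
in a common compact set. Let $\nu'$ be a vague limit point of $(\nu_n)$. Then
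$\nu'(\psi)=1$. Since $P\varphi$ is continuous and non-negative, \eqref{eq:asy} gives
$\nu'(P\varphi)\le\nu'(\varphi)$ for these $\varphi$, and Fatou's lemma extends this
to all of $\Cc^+(\Xx)$. Thus $\nu'$ is excessive. It follows that there is exactly
one excessive measure $\nu$ with $\nu(\psi)=1$, and that $\nu_n\to\nu$ vaguely, a.s.
This proves (c).

Choosing $x\in\Ll$ shows that $\supp(\nu)\subset\Ll$, and Lemma \ref{lem:L}(b) gives
equality. The measure $\nu P$ is also excessive, so $\nu P=c\,\nu$ with $0<c\le1$. By
(a), we have $\sum_nc^n=\int\sum_nP^n\psi\,d\nu=\infty$. Hence $c=1$, which completes
(b).

Finally, Lemma \ref{lem:invfun} applies. So $T$ is conservative, and a $T$-invariant
set has the form $[x_0\in E]$ up to a null set. If $\nu(E)>0$, then the restriction
$\nu|_E$ is an invariant measure. By (b) it equals $\nu$. This proves (d).
\end{proof}

For the reflected affine recursion, we obtain the following extension of
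\cite[Thm.~10.5]{PW}. It puts no restriction on the sign of $B_n$.

\begin{cor}\label{cor:refl}
Let $(A_n,B_n)$ be i.i.d.\ in $(0,\infty)\times\R$, with $\Ex(\log A_1)=0$ and
$\Prob[A_1=1]<1$, and suppose that $\log^-A_1$ and $\log^+|B_1|$ are square
integrable. Then all conclusions of Theorem \ref{thm:main} hold for
$X_n=|A_nX_{n-1}-B_n|$ on $[0,\infty)$.
\end{cor}

\section{The hyperbolic extension}\label{sec:hyp}

Let $\Gamma$ be the closed subgroup of the multiplicative group $(0,\infty)$
generated by the support of the law of $A_1$. On $\wh\Xx=\Xx\times\Gamma$, define
$\hat d$ and $\hat f$ by
$$
\cosh\hat d\bigl((x,a),(y,b)\bigr)=1+\frac{d(x,y)^2+(a-b)^2}{2ab}\,,\qquad
\hat f(x,a)=\bigl(f(x),\lp(f)\,a\bigr).
$$
By \cite[\S7]{PW}, $\hat d$ is a proper metric, each $\hat f$ has Lipschitz constant
at most $1$, and the SDS $(\wh X_n^z)$ generated by the $\wh F_n$ is either transient
or conservative. The product $\lambda$ of $\nu$ with the Haar measure of $\Gamma$ is
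invariant for it, and has support $\Ll\times\Gamma$. Write $\hat o=(o,1)$. The
formula for $\hat d$ shows that
\begin{equation}\label{eq:hd}
\hat d\bigl((x,a),(y,a)\bigr)\le\frac{d(x,y)}a\,,\qquad
\max\{\log|x|,\,|\log a|\}\le\hat d\bigl((x,a),\hat o\bigr).
\end{equation}

As in \cite[\S9]{PW}, we use the ratio ergodic theorem. The place of
\eqref{eq:extra} is taken by a continuity argument at the fixed point of a
contraction.

\begin{thm}\label{thm:hyp}
Assume \eqref{eq:M}. If the extended SDS is conservative, then the shift $\wh T$ on
$\wh\Xx^{\N_0}$ is conservative and ergodic with respect to $\Prob_\lambda$.
\end{thm}

\begin{proof}
Choose $c<1$ and $b$ with $\varepsilon=\Prob[A_1\le c,\ B_1\le b]>0$. Invariance
gives $\nu\bigl(\Bb(cr+b)\bigr)\ge\varepsilon\,\nu\bigl(\Bb(r)\bigr)$, so
$\nu\bigl(\Bb(r)\bigr)$ grows at most polynomially. By \eqref{eq:hd}, the function
$\Psi=\exp\bigl(-\kappa\,\hat d(\cdot,\hat o)\bigr)$ is $\lambda$-integrable for
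large $\kappa$. By conservativity, $\sum_n\Psi(\wh X_n^z)=\infty$ a.s.\ for every
$z$, and Lemma \ref{lem:invfun} applies.

Let $\varphi$ be bounded and Lipschitz on $\wh\Xx$. By Hopf's ratio ergodic theorem
\cite[\S2.2]{Aa} and Lemma \ref{lem:invfun}, there is a function $h$ such that for
$\lambda$-almost every $z$,
$$
\frac{\sum_{k<n}(\varphi\Psi)(\wh X_k^z)}{\sum_{k<n}\Psi(\wh X_k^z)}\to h(z)
\quad\text{a.s.}
$$
Moreover $\int_E\varphi\Psi\,d\lambda=\int_Eh\Psi\,d\lambda$ whenever $[z_0\in E]$ is
$\wh T$-invariant. If $h$ is constant for each $\varphi$, then $\lambda|_E$ is a
multiple of $\lambda$, and ergodicity follows. So we only have to show that $h$ is
constant.

Two trajectories that start at distance $\delta$ stay within distance $\delta$. For
two points $z,z'$ as above with $\hat d(z,z')=\delta$, this gives
$$
|h(z)-h(z')|\le\lp(\varphi)\,\delta+\|\varphi\|_\infty(e^{2\kappa\delta}-1).
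$$
Hence $h$ has a uniformly continuous version on $\Ll\times\Gamma$. Invariance of the
limit, Fubini's theorem and continuity yield a set $\Sigma\subset\supp(\wt\mu)$ of
full measure such that $\lp(f)\in\Gamma$ and $h\circ\hat f=h$ on $\Ll\times\Gamma$,
for all $f\in\Sigma$.

Take $f_0\in\Sigma$ with $a_0=\lp(f_0)<1$, and let $x_0\in\Ll$ be its fixed point.
The function $\eta(a)=h(x_0,a)$ satisfies $\eta(a_0a)=\eta(a)$. For $f\in\Sigma$ and
$k\to\infty$, uniform continuity and \eqref{eq:hd} give
$$
\eta(a)=h(x_0,a_0^{-k}a)=h\bigl(f(x_0),\lp(f)a_0^{-k}a\bigr)
=\eta\bigl(\lp(f)a\bigr)+o(1).
$$
So $\eta$ is invariant under multiplication by each $\lp(f)$, $f\in\Sigma$. Being
continuous, it is equal to a constant $\eta_0$ on $\Gamma$. The set
$\{x\in\Ll:h(x,\cdot)\equiv\eta_0\}$ is closed and non-empty. It is mapped into
itself by $\Sigma$, and hence by its closure $\supp(\wt\mu)$. By minimality, this set
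is $\Ll$.
\end{proof}

\begin{exa}
Condition \eqref{eq:extra} is not automatic in the conservative case. On
$[0,1]\times\R$ with the maximum metric, let $F_n(x,y)=(|A_nx-1|,A_ny)$, where $A_n$
is $2$ or $1/2$ with equal probability. The trajectory of $(0,0)$ is bounded and
$A_1\cdots A_n=1$ infinitely often, so the extension is conservative. For the
starting points $(0,0)$ and $(0,1)$, the quotient in \eqref{eq:extra} is always $1$.
Thus neither Theorem 8.4 nor Theorem 9.14 of \cite{PW} applies, while Theorems
\ref{thm:main} and \ref{thm:hyp} do.
\end{exa}

\bigskip
\begin{center}
{\large\bf PART II. Sharpness of the moment conditions}
\end{center}

\section{A family of systems on an ultrametric space}\label{sec:ultra}

An SDS which expands on average can have many invariant measures, as the expanding
case of \cite[Example 10.9]{PW} shows. We shall build log-centered systems that look
expanding when they are observed only at their returns to a compact set.

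Let $\Xi=\{0,1\}^{\N_0}$, with shift $\vartheta$, and let $\Xx=\N_0\times\Xi$. We
call $\ell$ the \emph{level} of the point $(\ell,w)$. For distinct points, put
$$
d\bigl((\ell,w),(\ell',w')\bigr)=
\begin{cases}
2^{\max\{\ell,\ell'\}},&\text{if }\ell\ne\ell',\\
2^{\ell-k},\quad k=\min\{i:w_i\ne w_i'\},&\text{if }\ell=\ell'.
\end{cases}
$$
This is an ultrametric. Each level is compact and each ball meets finitely many
levels, so $\Xx$ is proper. Let $o=(0,000\cdots)$.

The parameters are integers $m_j,t_j\ge0$ for $j\ge0$, with $m_0=1$ and $t_0=0$, and
a set $\Hc\subset\N$ containing $1$. Write $e^k$ for the word consisting of $k$
copies of the digit $e\in\{0,1\}$. Define
$$
u(\ell,w)=\begin{cases}(\ell+1,w),&\text{if }\ell+1\notin\Hc,\\
(0,\vartheta^{\ell+1}w),&\text{if }\ell+1\in\Hc,\end{cases}
$$
$$
f_{j,e}(\ell,w)=\bigl(\ell^*,\,e^{\ell^*-\ell+m_j}w\bigr),\quad\text{where }\
\ell^*=\max\{\ell-m_j,t_j\}.
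$$
The second case in the definition of $u$ is called a \emph{fold at $\ell+1$}. An
application of $f_{j,e}$ is a \emph{step of type $j$}.

\begin{lem}
We have $\lp(u)=2$ and $\lp(f_{j,e})=2^{-m_j}$.
\end{lem}

\begin{proof}
Within one level, $f_{j,e}$ multiplies distances by exactly $2^{-m_j}$. The mapping
$u$ multiplies them by at most $2$, with equality for close points.

Two points at levels $\ell>\ell'$ have distance $2^\ell$. Their images under $u$ have
levels at most $\ell+1$, hence distance at most $2^{\ell+1}$. If $\ell-m_j\ge t_j$,
their images under $f_{j,e}$ have levels at most $\ell-m_j$. Otherwise both images
have level $t_j$, and their words share the first $t_j-\ell+m_j$ digits. In both
cases the distance is at most $2^{\ell-m_j}$.
\end{proof}

Let $F_n=u$ with probability $\mu_+$, and $F_n=f_{j,e}$ with probability $\mu_j/2$.
All these probabilities are positive, and we require $\mu_+=\sum_{j\ge0}\mu_jm_j$.
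Then $\Ex(\log A_n)=0$. We have $B_n=0$ if $F_n=u$, and $B_n\le2^{t_j}$ for a step of
type $j$. From now on we use base $2$ and write $S_n=\log_2(A_1\cdots A_n)$. The
level $\ell_n$ of $X_n$ is itself a Markov chain.

\begin{pro}\label{pro:many}
Suppose that for every initial level, almost surely, the set $\{n:\ell_n=0\}$ is
infinite and $S_n\ge0$ for all but finitely many $n$ in this set. Then statement
\emph{(a)} of Theorem \ref{thm:main} holds, and there are pairwise singular invariant
Radon measures $\nu_\rho$, $0\le\rho\le1$, all with support $\Ll$.
\end{pro}

\begin{proof}
The SDS is conservative, so the first claim is Lemma \ref{lem:L}(c).

Start at level $0$. The successive excursions from that level act on the word $w$ by
i.i.d.\ random mappings $\Phi_1,\Phi_2,\dots$ of $\Xi$. Let $\Delta_k$ be the
increment of $(S_n)$ during the $k$-th excursion. At each step, the number of digits
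added at the front of the word, minus the number removed, equals the increment of
$\ell_n-S_n$. Digits can be removed only at the last step of an excursion. Hence
$$
\Phi_k(w)=\vartheta^{\Delta_k}w\ \text{ if }\Delta_k\ge0,\qquad
\Phi_k(w)=v_kw\ \text{ if }\Delta_k<0,
$$
where $v_k$ is a random word of length $-\Delta_k$ which does not depend on $w$. By
induction,
$$
\Phi_1\circ\dots\circ\Phi_k(w)=V_k\,\vartheta^{n_k}w ,
$$
where $V_k$ and $n_k\ge0$ do not depend on $w$, the word $V_k$ is a prefix of
$V_{k+1}$, and its length is $-\min_{0\le i\le k}(\Delta_1+\dots+\Delta_i)$. By
hypothesis these lengths are a.s.\ bounded. So $V_k$ is eventually equal to a finite
random word $V$.

Let $\xi\in\Xi$ be independent of $(\Phi_k)$, with i.i.d.\ digits equal to $1$ with
probability $\rho$. Its law is shift-invariant. Therefore
$\Phi_k\circ\dots\circ\Phi_1(\xi)$ has the same law as $V_k\xi$. This converges in
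total variation to the law $\pi_\rho$ of $V\xi$, which is thus invariant for the
chain induced on level $0$. With $\tau$ the first return time to level $0$, the
measure
$$
\nu_\rho(E)=\int_\Xi\Ex\Bigl(\,\sum_{0\le n<\tau}\uno_E\bigl(X_n^{(0,w)}\bigr)\Bigr)
\,\pi_\rho(dw)
$$
satisfies $\nu_\rho P=\nu_\rho$. The mass that it gives to level $\ell$ is the
expected number of visits to $\ell$ during one excursion. This is finite, because
level $0$ can be reached from level $\ell$. Hence $\nu_\rho$ is Radon.

The measure $\nu_\rho$ is carried by the points whose word has asymptotic frequency
$\rho$ of the digit $1$. So these measures are pairwise singular. Finally, the
mappings $f_{0,e}$ bring any point to level $0$ and then write any prescribed prefix.
Thus $\{0\}\times\Xi\subset\Ll$, and $\supp(\nu_\rho)\subset\Ll$. Equality follows
from Lemma \ref{lem:L}(b).
\end{proof}

We next reduce the hypothesis of this proposition to estimates for the random walk.
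Let $h_j\ge1$ be integers, and take
$$
\Hc=\{1\}\cup\{H_j:j\ge1\},\qquad H_j=t_j+h_j\,,\qquad
\text{with }H_j<t_{j+1}\text{ for all large }j .
$$
Let $T_j$ be the time of the first step of type at least $j$, and let
$I_j=\{n:T_j\le n<T_{j+1}\}$. This interval is non-empty precisely when step $T_j$
has type $j$. For $j\ge2$ consider three events.

\smallskip
\noindent
$E_j$: there are $k<n$ in $I_j$ such that $k$ is the last step of type $j$ up to time
$n$, and $S_k-S_n\ge t_j-H_{j-1}$.

\noindent
$E_j'$: there are $0\le a<b\le n<T_{j+1}$ with $S_b-S_a\ge h_j$ and $S_n<0$.

\noindent
$E_j''$: there is $n\in I_j$ with $S_n-S_{T_j}\ge h_j$.

\smallskip
With $\bar\mu_j=\sum_{i>j}\mu_i$, we have
\begin{equation}\label{eq:E2}
\Prob(E_j'')=\frac{\mu_j}{\mu_j+\bar\mu_j}\,
\Prob\Bigl[\max_{n<T_{j+1}}S_n\ge h_j\Bigr].
\end{equation}

\begin{lem}\label{lem:series}
If $\sum_j\Prob(E_j)$ and $\sum_j\Prob(E_j')$ converge and $\sum_j\Prob(E_j'')$
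diverges, then the hypothesis of Proposition \ref{pro:many} holds.
\end{lem}

\begin{proof}
Fix the initial level, and let $j$ be large. Because of the folds, the level stays
below $H_{j-1}$ before time $T_j$, and below $H_j$ before time $T_{j+1}$. If
$I_j\ne\emptyset$, then $\ell_{T_j}=t_j$. For $n\in I_j$ before the first fold in
$I_j$, and any step $k\in[T_j,n]$ of type $j$, the definition of the mappings gives
\begin{equation}\label{eq:levels}
t_j+S_n-S_k\le\ell_n\le t_j+\max_{T_j\le a\le n}(S_n-S_a).
\end{equation}

On $E_j''$ there must be a fold in $I_j$, since otherwise the lower bound would give
$\ell_n\ge H_j$. So level $0$ is visited during $I_j$. The steps from time $T_j$
onwards are independent of the sequence of steps before $T_j$. Hence the $E_j''$ are
independent, and a.s.\ infinitely many of them occur.

Almost surely, neither $E_j$ nor $E_j'$ occurs for large $j$. For such $j$, the lower
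bound in \eqref{eq:levels} keeps the level above $H_{j-1}$ until the first fold in
$I_j$. If $\ell_n=0$ for some $n\in I_j$, then this fold has taken place at a time
$b\le n$, and it is a fold at $H_j$. The upper bound at time $b-1$ gives
$S_b-S_a\ge h_j$ for some $a<b$. Since $E_j'$ does not occur, $S_n\ge0$.
\end{proof}

\section{Recurrent systems with many invariant measures}\label{sec:sharp}

We say that $(S_n)$ \emph{rises by $h$} before time $T$ if $S_b-S_a\ge h$ for some
$a<b<T$. A \emph{fall by $h$} is defined symmetrically. On $E_j'$, with $a,b,n$ as in
its definition,
\begin{equation}\label{eq:alt}
S_a\le-h_j/2\qquad\text{or}\qquad S_b-S_n\ge h_j/2 .
\end{equation}

\subsection*{A. Heavy tails of $\log^+B_n$}

Take $\mu_+=\mu_0=1/4$. For $j\ge1$ take $m_j=0$ and $\mu_j=\frac32\,4^{-j}$, so that
$\bar\mu_j=\frac12\,4^{-j}$. Define $\theta_j>0$ by $\cosh\theta_j=1+4^{-j}$; then
$\theta_j\sim\sqrt2\cdot2^{-j}$. Put
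$$
t_j=j\,2^j,\qquad h_j=\lceil\theta_j^{-1}\log(j+1)\rceil .
$$
Then $A_n\in\{1/2,1,2\}$, and $\Ex\bigl((\log^+B_n)^q\bigr)<\infty$ for every $q<2$.
Also $\theta_j(t_j-H_{j-1})\sim j/\sqrt2$, so $H_{j-1}<t_j$ for large $j$.

\begin{lem}\label{lem:A}
These parameters satisfy the assumptions of Lemma \ref{lem:series}.
\end{lem}

\begin{proof}
Write $\theta=\theta_j$ and $T=T_{j+1}$. The steps of $(S_n)$ are $0$ or $\pm1$. By
the choice of $\theta$, the processes
$$
e^{\theta S_n}\uno_{[n<T]}\qquad\text{and}\qquad
\cosh\Bigl(\theta\bigl(S_n-\min_{a\le n}S_a+\tfrac12\bigr)\Bigr)\uno_{[n<T]}
$$
are martingales. By optional stopping, the walk reaches an integer $h>0$ before $T$
with probability $e^{-\theta h}$. It rises by $h$ before $T$ with probability at most
$2e^{-\theta h}$. By symmetry, the same holds downwards.

The event $E_j$ requires a fall by $t_j-H_{j-1}$ before $T$, so its probabilities are
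summable. On $E_j'$, by \eqref{eq:alt}, either the walk goes down to $-h_j/2$ and
afterwards rises by $h_j$, or it rises by $h_j$ and afterwards falls by $h_j/2$, all
before $T$. The strong Markov property gives
$\Prob(E_j')\le6e^{-3\theta h_j/2}\le6(j+1)^{-3/2}$. Finally, by \eqref{eq:E2} and
$\theta<1$,
$$
\Prob(E_j'')=\tfrac34\,e^{-\theta h_j}\ge\frac3{4e(j+1)}\,.\qedhere
$$
\end{proof}

\subsection*{B. Heavy tails of $\log^-A_n$}

Let $1\le p<2$ and $q\ge1$ satisfy $1/p+1/q>1$. Choose $\alpha\in(p,2)$ with
$1/\alpha+1/q>1$. Then choose $\beta$, and an integer $N\ge2$, such that
$$
\gamma:=\alpha-1+\frac{2-\alpha}N<\beta<\min\{1,\alpha/q\}.
$$
For $j\ge1$ let $m_j=M^{N^j}$ and $\mu_j=m_j^{-\alpha}$. Here the integer $M$ is so
large that $\sum_{j\ge1}\mu_j(1+m_j)<1$. Total mass $1$ and centering then determine
positive values of $\mu_0$ and $\mu_+$. With $y_j=\lceil m_{j+1}^\beta\rceil$ for
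$j\ge0$, put
$$
t_j=4y_{j-1}\,,\qquad h_j=2y_j\qquad(j\ge1).
$$
For large $j$ we have $t_j-H_{j-1}\ge y_{j-1}$. Since $p<\alpha$ and
$\beta q<\alpha$, both $\Ex(|\log A_n|^p)$ and $\Ex\bigl((\log^+B_n)^q\bigr)$ are
finite.

\begin{lem}\label{lem:B}
These parameters satisfy the assumptions of Lemma \ref{lem:series}.
\end{lem}

\begin{proof}
Let $j$ be large. Let $\xi_j$ be an increment of $(S_n)$, replaced by $0$ if the step
has type greater than $j$. Because the walk is centered,
$$
\Ex(\xi_j)\ge\delta_j:=m_{j+1}^{1-\alpha},\qquad
\Ex(\xi_j^2)\le v_j:=2m_j^{2-\alpha},\qquad|\xi_j|\le m_j\,.
$$
Put $\theta_j=\delta_j/v_j=\frac12m_{j+1}^{-\gamma}$. As $\gamma\ge1/N$, we have
$\theta_jm_j\le1$. Therefore
$\Ex(e^{-\theta_j\xi_j})\le1-\theta_j\delta_j+\theta_j^2v_j=1$, and
$e^{-\theta_jS_n}\uno_{[n<T_{j+1}]}$ is a supermartingale. It follows that
$$
\varepsilon_j:=\Prob\Bigl[\min_{n<T_{j+1}}S_n\le-y_j\Bigr]
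\le\exp\bigl(-\tfrac12m_{j+1}^{\beta-\gamma}\bigr).
$$

The event $E_j$ requires that, from some time $k<T_{j+1}$, the walk goes down by
$y_{j-1}$ before the next step of type at least $j$. By \eqref{eq:alt}, the event
$E_j'$ requires a fall by $y_j$ before $T_{j+1}$. We sum over the starting time of
the fall, using $\Ex(T_{j+1})=1/\bar\mu_j\le m_{j+1}^2=m_j^{2N}$. This gives
$$
\Prob(E_j)\le m_j^{2N}\varepsilon_{j-1}\,,\qquad
\Prob(E_j')\le m_{j+1}^2\,\varepsilon_j\,.
$$
Both bounds are summable.

Let $n_j=\lceil2h_j/\delta_j\rceil$. Then
$\Prob[T_{j+1}\le n_j]\le n_j\bar\mu_j=O(m_{j+1}^{\beta-1})\to0$. A sum of $n_j$
independent copies of $\xi_j$ has mean at least $2h_j$, and variance at most
$n_jv_j=O(h_j/\theta_j)=o(h_j^2)$. By Chebyshev's inequality,
$\Prob[n_j<T_{j+1},\ S_{n_j}\ge h_j]\to1$. Since $\bar\mu_j/\mu_j\to0$, formula
\eqref{eq:E2} shows that $\Prob(E_j'')\to1$.
\end{proof}

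Proposition \ref{pro:many} and the last three lemmas give the main result of this
part. Note that if $q\ge2$ and $1/p+1/q>1$, then $p<2$, so case B applies.

\begin{thm}\label{thm:sharp}
Let $p,q\ge1$, and suppose that $q<2$ or $1/p+1/q>1$. There are i.i.d.\ Lipschitz
mappings of a proper metric space with $0<A_1\le2$, $\Ex(\log A_1)=0$,
$\Prob[A_1=1]<1$,
$$
\Ex\bigl(|\log A_1|^p\bigr)<\infty\qquad\text{and}\qquad
\Ex\bigl((\log^+B_1)^q\bigr)<\infty ,
$$
for which the following hold.

\emph{(a)} From every starting point, the SDS almost surely visits each open set
meeting $\Ll$ infinitely often.

\emph{(b)} It has uncountably many pairwise singular invariant Radon measures, all
with support $\Ll$.

For $q<2$ one can take $A_1\in\{1/2,1,2\}$.
\end{thm}

\begin{rmk}
Taking $q<2$, or $q=2$ and $p<2$, we see that neither exponent in \eqref{eq:M} can be
lowered while the other is kept. Theorems \ref{thm:main} and \ref{thm:sharp} together
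decide the uniqueness question for all pairs of exponents $(p,q)$ except those with
$p<2$ and $1/p+1/q\le1$. We do not settle that range. In particular, we do not decide
which moments of $\log^-A_1$ are needed when $B_1$ is bounded.
\end{rmk}

\end{document}
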